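\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\title{On the converse of the Smoothness Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Smoothness Conjecture of De Clercq and Florence predicts that the surjectivity of the norm residue homomorphism is a formal consequence of Kummer theory. We show that the converse implication fails for every prime $p$. There is a pro-$p$ group, all of whose closed subgroups have quadratic and even Koszul cohomology, which is not smooth and which has a defined, non-vanishing triple Massey product. More generally, every finite $p$-group is a quotient of a Bloch--Kato pro-$p$ group in such a way that inflation is injective in degree $2$ for all finite coefficient modules. The main step is the construction of pro-$p$ groups of cohomological dimension $2$ with a prescribed dualizing module. We also show that a smooth pro-$p$ group need not have any cyclotomic open subgroup.
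\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number, and let $G$ be the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity. Two theorems govern the cohomology of $G$, and each of them has been turned into an axiom for arbitrary pro-$p$ groups.

The first is the Norm Residue Theorem of Rost and Voevodsky \cite{HW}. It implies that $G$ is a \emph{Bloch--Kato} group: for every closed subgroup $K\subset G$, the algebra $H^*(K,\F_p)$ is quadratic.

The second is Kummer theory, which De Clercq and Florence \cite{DF1} axiomatize in two ways. Let $n,e\geq 1$ be integers, let $G$ be a profinite group, and let $T$ be a free $\Z/p^{e+1}$-module of rank one with a continuous action of $G$. The pair $(G,T)$ is \emph{$(n,e)$-cyclotomic} if
\[H^n(U,T^{\otimes n})\to H^n(U,(T/p)^{\otimes n})\]
is surjective for all open subgroups $U\subset G$. The weaker notion of an \emph{$(n,e)$-smooth} group allows the twist to depend on the class to be lifted, and so it is a property of $G$ alone. We recall the definition in Section \ref{sec-main}.

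The Smoothness Conjecture \cite[Conjecture 14.25]{DF0} predicts that Kummer theory implies the surjectivity part of the Norm Residue Theorem, in the form that every cohomology class is a sum of corestrictions of symbols; see also \cite{DF3}. In the classes of groups where both axioms are well understood, they are in fact equivalent. This was proved by Quadrelli \cite{Q2} for $p$-adic analytic pro-$p$ groups (with the usual extra condition at $p=2$), and by Snopce and Zalesskii \cite{SZ} for right-angled Artin pro-$p$ groups. We study the converse of the conjecture.

\begin{question}\label{question}
Is every Bloch--Kato pro-$p$ group $(1,1)$-smooth?
\end{question}

We show that the answer is negative. It remains negative if the cohomology is required to be Koszul, as is conjectured for Galois groups; see \cite{PV}.

\begin{thm}\label{main}
For every prime $p$, there is a countably based pro-$p$ group $G$ of cohomological dimension $2$ with the following properties.
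\begin{enumerate}
\item For every closed subgroup $K\subset G$, the algebra $H^*(K,\F_p)$ is Koszul. In particular, $G$ is a Bloch--Kato group.
\item The group $G$ is not $(1,1)$-smooth. In particular, no pair $(G,T)$ is $(1,1)$-cyclotomic.
\item There exist $\chi_1,\chi_2,\chi_3\in H^1(G,\F_p)$ such that the Massey product $\langle\chi_1,\chi_2,\chi_3\rangle$ is defined and does not contain $0$.
\end{enumerate}
\end{thm}

Defined triple Massey products vanish over all fields \cite{EM,MT}. By (3), this cannot be deduced from the Bloch--Kato property, even together with Koszulity. There is also a Bloch--Kato group with no $(1,1)$-smooth open subgroup; see Remark \ref{virtual}.

For Galois groups, Kummer theory forces certain non-split embedding problems with abelian kernel to be solvable. The corresponding classes in degree $2$ are negligible in the sense of Serre. Over fields with enough roots of unity they were determined by Merkurjev and Scavia \cite{MS}. We deduce Theorem \ref{main} from the fact that the Bloch--Kato property forces no such solvability.

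\begin{thm}\label{inflation}
Let $Q$ be a finite $p$-group. There exist a countably based pro-$p$ group $G$, with $\cd G\leq 2$ and satisfying Theorem \ref{main}(1), and a surjection $G\to Q$ such that
\[\Inf\colon H^2(Q,V)\to H^2(G,V)\]
is injective for every finite $Q$-module $V$.
\end{thm}

Our method is to prescribe the dualizing module of $G$. Let $M$ be a discrete $p$-primary torsion $G$-module. A \emph{trace} on $(G,M)$ is a homomorphism $t\colon H^2(G,M)\to\Q_p/\Z_p$. We call $t$ \emph{dualizing} if the map
\begin{equation}\label{phi}
\varphi_V\colon \Hom_G(V,M)\to H^2(G,V)^\vee,\qquad f\mapsto t\circ f_*,
\end{equation}
is bijective for every finite $G$-module $V$ of $p$-power order. For $M\neq0$, this says that $\cd G=2$ and that $M$ is the dualizing module of $G$ in the sense of \cite[I.3.5]{Serre}.

\begin{thm}\label{dualizing}
Let $Q$ be a finite $p$-group, let $M$ be a $p$-primary torsion $Q$-module such that $M[p]$ is finite, and let $t_0$ be any trace on $(Q,M)$. There exist a countably based pro-$p$ group $G$ which is not finitely generated, a surjection $G\to Q$, and a dualizing trace $t$ on $(G,M)$ such that $t\circ\Inf=t_0$.
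\end{thm}

The groups of Theorem \ref{dualizing} are Bloch--Kato for every choice of $M$ (Proposition \ref{koszul}). Kummer theory, in contrast, is a divisibility condition on the invariants of $M$ (Proposition \ref{h90}).

The closest earlier work is that of Labute \cite{L1} on Demushkin groups of countable rank. These are the case where $M[p]$ has order $p$, and Labute found that $M$ can then be finite. Such a group is Bloch--Kato and has no $(1,e)$-cyclotomic module for large $e$. This phenomenon does not settle Question \ref{question}: even for $M=\F_p$ the group is $(n,e)$-smooth for all $n$ and $e$, as we prove in Section \ref{sec-example}. It follows that the two axioms of De Clercq and Florence are not equivalent either. For Theorem \ref{main} we need dualizing modules of higher rank and with non-trivial action.

Our results have two limitations. They do not decide the Smoothness Conjecture itself. Moreover, our groups are not finitely generated, so we do not answer Question \ref{question} for finitely generated groups. That case is tied to the questions of Quadrelli and Weigel \cite[\S1]{QW} on groups of elementary type.

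The paper is organized as follows. Section \ref{sec-traces} gives a criterion for a trace to be dualizing, and Section \ref{sec-koszul} derives the Bloch--Kato property from duality. Theorems \ref{dualizing}, \ref{inflation} and \ref{main} are proved in Sections \ref{sec-construction}, \ref{sec-inflation} and \ref{sec-main}. Section \ref{sec-example} treats the example $M=\F_p$.

\subsection*{Notation}

The prime $p$ is fixed throughout. For a pro-$p$ group $G$, the term $G$-module means a discrete $p$-primary torsion left $G$-module. Every $G$-module is the union of its finite submodules. We call $M$ \emph{cofinite} if its $p$-torsion subgroup $M[p]$ is finite. Then each $M[p^n]$ is finite, so $M$ is countable.

We write $H^i(G)$ for $H^i(G,\F_p)$, and $\Res$, $\Cor$, $\Inf$ for restriction, corestriction and inflation. We identify $\Hom_G(\F_p,M)$ with $M[p]^G$. Thus $v\in M[p]^G$ induces the map $H^i(G)\to H^i(G,M)$ given by $\alpha\mapsto v\cup\alpha$. For an extension of $G$-modules
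\begin{equation}\label{ext}
0\to M\to N\to\F_p\to0,
\end{equation}
we denote by $\partial_N\colon H^1(G)\to H^2(G,M)$ the connecting map. The sequence (\ref{ext}) is not assumed to split as a sequence of abelian groups.

For a $\Z_p$-module $A$ we set $A^\vee=\Hom_{\Z_p}(A,\Q_p/\Z_p)$. This functor is exact and faithful. A connected graded $\F_p$-algebra $A$, possibly with infinite-dimensional components, is \emph{Koszul} if $\Tor^A_{i,j}(\F_p,\F_p)=0$ for $i\neq j$. Koszul algebras are quadratic.

\section{Dualizing traces}\label{sec-traces}

In this section $G$ is a pro-$p$ group, $M$ is a cofinite $G$-module, and $t$ is a trace on $(G,M)$.

\subsection{A criterion}
The following d\'evissage is a variant of the one used to prove duality for Demushkin groups; see \cite[I.4.5]{Serre} and \cite{L1}. It asks for non-degeneracy on one side only in degree $1$.

\begin{lemma}\label{criterion}
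The trace $t$ is dualizing if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item For every finite $G$-module $V$ and every non-zero $f\in\Hom_G(V,M)$, we have $t\circ f_*\neq0$.
\item If $\alpha\in H^2(G)$ satisfies $t(v\cup\alpha)=0$ for all $v\in M[p]^G$, then $\alpha=0$.
\item For every non-split extension (\ref{ext}), we have $t\circ\partial_N\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the three conditions. By (D1), every $\varphi_V$ is injective. By (D2), $H^2(G)$ embeds in the dual of the finite group $M[p]^G$. Dualizing, we see that $\varphi_{\F_p}$ is surjective.

We prove that $\varphi_V$ is surjective by induction on $|V|$. If $V\neq0$, then since $G$ is a pro-$p$ group there is an exact sequence
\[0\to V'\xrightarrow{i}V\xrightarrow{q}\F_p\to0.\]
Let $\lambda\in H^2(G,V)^\vee$. By induction, $\lambda\circ i_*=t\circ f'_*$ for some $f'\in\Hom_G(V',M)$. Let $N$ be the pushout of $V$ along $f'$. Then $\partial_N=f'_*\circ\partial_V$, and so
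\[t\circ\partial_N=\lambda\circ i_*\circ\partial_V=0.\]
By (D3) the extension $N$ splits. This means that $f'$ extends to some $f\in\Hom_G(V,M)$. The functional $\lambda-t\circ f_*$ vanishes on the image of $i_*$, which is the kernel of $q_*$. It is therefore equal to $\lambda''\circ q_*$ for some $\lambda''\in H^2(G)^\vee$. Writing $\lambda''=\varphi_{\F_p}(v)$, we obtain $\lambda=\varphi_V(f+v\circ q)$.

Conversely, suppose that $t$ is dualizing. Condition (D1) is the injectivity of the $\varphi_V$, and (D2) follows from the surjectivity of $\varphi_{\F_p}$. Let $N$ be an extension (\ref{ext}) with $t\circ\partial_N=0$. Choose a finite submodule $N_0\subset N$ which maps onto $\F_p$. Set $M_0=M\cap N_0$, and let $j\colon M_0\to M$ be the inclusion. Then $N$ is the pushout of $N_0$ along $j$, so $t\circ j_*$ vanishes on the image of $\partial_{N_0}$. This image is the kernel of $H^2(G,M_0)\to H^2(G,N_0)$. Hence $t\circ j_*$ is the pullback of a functional on $H^2(G,N_0)$, which we may write as $\varphi_{N_0}(r)$. As $\varphi_{M_0}$ is injective, we have $r|_{M_0}=j$. Therefore $N$ splits.
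\end{proof}

\begin{lemma}\label{open}
Suppose that $t$ is dualizing.
\begin{enumerate}
\item We have $\cd G\leq2$.
\item For every open subgroup $U\subset G$, the trace $t_U=t\circ\Cor$ on $(U,M)$ is dualizing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\F_p\subset V$ be an inclusion of finite $G$-modules. The map $\Hom_G(V/\F_p,M)\to\Hom_G(V,M)$ is injective, so $H^2(G,V)\to H^2(G,V/\F_p)$ is surjective. Hence $H^3(G)\to H^3(G,V)$ is injective. Taking $V=\F_p[G/U]$, we find that $H^3(G)\to H^3(U)$ is injective for every open subgroup $U$. Every class of positive degree restricts to zero on some open subgroup, so $H^3(G)=0$.

(2) Let $V$ be a finite $U$-module, let $W=\Z[G]\otimes_{\Z[U]}V$, and let $i\colon V\to W$ be the natural $U$-linear map. By Shapiro's lemma, $\Cor\circ i_*\colon H^2(U,V)\to H^2(G,W)$ is bijective. The map $\Hom_G(W,M)\to\Hom_U(V,M)$ given by $f\mapsto f\circ i$ is also bijective. The claim follows from the identity
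\[t\circ f_*\circ\Cor\circ i_*=t_U\circ(f\circ i)_*.\qedhere\]
\end{proof}

\subsection{Kummer theory}
Let $\theta\colon G\to\Z_p^\times$ be a continuous character. We write $A(\theta)$ for the twist of a $G$-module $A$ by $\theta$. Following \cite{QW}, we call $\theta$ \emph{$1$-cyclotomic} if $H^1(U,\Z/p^n(\theta))\to H^1(U,\Z/p(\theta))$ is surjective for all $n\geq1$ and all open subgroups $U\subset G$. The next proposition is not needed for the proofs, but it shows where Kummer theory enters.

\begin{prop}\label{h90}
Suppose that $t$ is dualizing. Then $\theta$ is $1$-cyclotomic if and only if the group $M(\theta^{-1})^U$ is divisible for every open subgroup $U\subset G$.
\end{prop}

\begin{proof}
Fix $U$ and set $D=M(\theta^{-1})^U$. The map $H^1(U,\Z/p^n(\theta))\to H^1(U,\Z/p(\theta))$ is surjective if and only if $H^2(U,\Z/p^{n-1}(\theta))\to H^2(U,\Z/p^n(\theta))$ is injective. By Lemma \ref{open}(2), the dual of the latter map is $p\colon D[p^n]\to D[p^{n-1}]$. These maps are surjective for all $n$ exactly when $D$ is divisible.
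\end{proof}

\section{The Bloch--Kato property}\label{sec-koszul}

In this section $G$ is a pro-$p$ group, $M$ is a cofinite $G$-module, and $t$ is a dualizing trace on $(G,M)$. We assume that some open normal subgroup $G_0\subset G$ acts trivially on $M$.

\begin{lemma}\label{surjective}
Let $U\subset G$ be an open subgroup, and let $\chi\in H^1(U)$ be non-zero on $U\cap G_0$. Then $\chi\cup H^1(U)=H^2(U)$.
\end{lemma}

\begin{proof}
Suppose that this fails. By Lemma \ref{open}(2), there is a non-zero $v\in M[p]^U$ such that $t_U(v\cup\chi\cup\psi)=0$ for all $\psi\in H^1(U)$. Let $N$ be the group $M\oplus\F_p$, with $U$ acting by
\[g(m,x)=(gm+x\chi(g)v,\,x).\]
For $\psi\in H^1(U)$, the coboundary of the cochain $g\mapsto(0,\psi(g))$ sends $(g,h)$ to $(\chi(g)\psi(h)v,0)$. Thus $\partial_N(\psi)=v\cup\chi\cup\psi$, and $t_U\circ\partial_N=0$. By Lemma \ref{criterion}, the extension $N$ splits. So there is $m\in M$ such that $gm+\chi(g)v=m$ for all $g\in U$. For $g\in U\cap G_0$ this gives $\chi(g)v=0$, contrary to the hypothesis on $\chi$.
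\end{proof}

\begin{prop}\label{koszul}
Every closed subgroup of infinite index in $G$ is a free pro-$p$ group. If $G$ is not finitely generated, then $H^*(K)$ is Koszul for every closed subgroup $K\subset G$.
\end{prop}

\begin{proof}
Let $K$ be a closed subgroup of infinite index. Every class in $H^2(K)$ is the restriction of some $\alpha\in H^2(U)$, where $U$ is open and $K\subset U\subset KG_0$. Since $K\neq U$, there is an open subgroup $U'$ with $K\subset U'\subsetneq U$. The groups $U$ and $U'$ have the same image in $G/G_0$, so $M[p]^{U'}=M[p]^U$. For $v$ in this group we have
\[t_{U'}(v\cup\Res\alpha)=t_U(\Cor\Res(v\cup\alpha))=[U:U']\,t_U(v\cup\alpha)=0.\]
By (D2) for $U'$, the class $\alpha$ restricts to zero on $U'$. Hence $H^2(K)=0$ and $K$ is free. Its cohomology algebra is $\F_p\oplus H^1(K)$ with zero multiplication in positive degrees, and this algebra is Koszul.

Now suppose that $G$ is not finitely generated, and let $U$ be an open subgroup. Then $H^1(U)$ is infinite-dimensional. By Lemma \ref{open}, the space $H^2(U)$ has finite dimension $r$, and $H^i(U)=0$ for $i\geq3$. The map $\chi\mapsto\chi\cup\chi$ is linear on $H^1(U)$, and it is zero if $p$ is odd. Its kernel is therefore infinite-dimensional. Only finitely many characters of $U$ vanish on $U\cap G_0$. By Lemma \ref{surjective}, we can thus choose $x_0\in H^1(U)$ such that
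\[x_0x_0=0,\qquad x_0H^1(U)=H^2(U),\]
where we write cup products by juxtaposition. Choose $x_1,\dots,x_r\in H^1(U)$ such that $x_0x_1,\dots,x_0x_r$ is a basis of $H^2(U)$. Multiplying a linear relation by $x_0$ shows that $x_0,x_1,\dots,x_r$ are linearly independent.

Let $W\subset H^1(U)$ be a finite-dimensional subspace containing these elements, and extend them to a basis $x_0,\dots,x_m$ of $W$. Consider the subalgebra
\[A_W=\F_p\oplus W\oplus H^2(U)\subset H^*(U),\]
which is generated by $W$. Order the monomials lexicographically, with $x_0<\dots<x_m$, and let $S=\{x_0x_1,\dots,x_0x_r\}$. In $A_W$, every quadratic monomial outside $S$ is a linear combination of smaller monomials. Indeed $x_0x_0=0$, and all the other monomials outside $S$ are larger than every member of $S$.

It follows that the quadratic algebra with the same generators and quadratic relations as $A_W$ is spanned in degree $3$ by the monomials $x_ix_jx_k$ such that $x_ix_j\in S$ and $x_jx_k\in S$. There are none, because the first condition gives $j\geq1$ and the second gives $j=0$. So $A_W$ is quadratic, and $\{1,x_0,\dots,x_m\}\cup S$ is a Poincar\'e--Birkhoff--Witt basis. By Priddy's theorem \cite[Chapter 4, Theorem 3.1]{PP}, $A_W$ is Koszul.

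Finally, $H^*(U)$ is the filtered union of the $A_W$. The bar complex commutes with filtered unions, so $H^*(U)$ is Koszul.
\end{proof}

\section{Proof of Theorem \ref{dualizing}}\label{sec-construction}

We obtain $G$ as an inverse limit of finite $p$-groups. The conditions of Lemma \ref{criterion} are met one at a time, as in the usual construction of existentially closed structures.

Fix $Q$ and $M$ as in Theorem \ref{dualizing}. A \emph{stage} is a pair $(\Gamma,s)$, where $\Gamma$ is a finite $p$-group equipped with a surjection onto $Q$, and $s$ is a trace on $(\Gamma,M)$. A \emph{refinement} of $(\Gamma,s)$ is a stage $(\Gamma',s')$, together with a surjection $\Gamma'\to\Gamma$ over $Q$, such that $s'\circ\Inf=s$.

\begin{lemma}\label{split}
Let $(\Gamma,s)$ be a stage, and let $\Gamma'\to\Gamma$ be a homomorphism of finite $p$-groups with a homomorphic section. Then there is a refinement of the form $(\Gamma',s')$. If $\xi\in H^2(\Gamma',M)$ is non-zero and pulls back to zero along the section, we may choose $s'$ so that $s'(\xi)\neq0$.
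\end{lemma}

\begin{proof}
We have $H^2(\Gamma',M)=H^2(\Gamma,M)\oplus C$, where $C$ is the kernel of the pullback along the section. Take $s'$ to be $s$ on the first summand. On $C$ we may take any homomorphism to $\Q_p/\Z_p$, and there is one which does not vanish on $\xi$.
\end{proof}

\begin{lemma}\label{moves}
Let $(\Gamma,s)$ be a stage.
\begin{enumerate}
\item Let $V$ be a finite $\Gamma$-module, and let $f\in\Hom_\Gamma(V,M)$ be non-zero. There is a refinement $(\Gamma',s')$ such that $s'\circ f_*$ is non-zero on $H^2(\Gamma',V)$.
\item Let $\alpha\in H^2(\Gamma)$ satisfy $s(v\cup\alpha)=0$ for all $v\in M[p]^Q$. There is a refinement $(\Gamma',s')$ such that $\alpha$ inflates to zero in $H^2(\Gamma')$.
\item Let $N$ be a non-split extension of $\F_p$ by $M$ in the category of $\Gamma$-modules. There is a refinement $(\Gamma',s')$ such that $s'\circ\partial_N$ is non-zero on $H^1(\Gamma')$.
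\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $n$ with $p^nV=0$, and set $\Gamma'=(V\rtimes\Gamma)\times\Z/p^n$. The projection $\sigma\colon\Gamma'\to V$ is a $1$-cocycle, and the projection $y\colon\Gamma'\to\Z/p^n$ is a homomorphism. The class $\xi=f_*(\sigma\cup y)$ is represented by the cocycle
\[c(g,h)=y(h)f(\sigma(g)),\]
which vanishes on $\Gamma\times\Gamma$.

The subgroup $V\times\Z/p^n$ is abelian and acts trivially on $M$, so its $2$-coboundaries with values in $M$ are symmetric. Let $\tau$ be the generator $1$ of $\Z/p^n$, and choose $x\in V$ with $f(x)\neq0$. Then $c(x,\tau)=f(x)$ and $c(\tau,x)=0$. Hence $\xi\neq0$, and Lemma \ref{split} applies.

(2) Let $1\to\F_p\to\Gamma'\to\Gamma\to1$ be the central extension with class $\alpha$. Then $\alpha$ inflates to zero on $\Gamma'$. The five-term exact sequence contains the segment
\[M[p]^Q=H^1(\F_p,M)^\Gamma\xrightarrow{\mathrm{tg}}H^2(\Gamma,M)\xrightarrow{\Inf}H^2(\Gamma',M),\]
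and $\mathrm{tg}(v)=\pm v\cup\alpha$ by \cite[Theorem 2.4.4]{NSW}. Thus $s$ vanishes on $\Ker(\Inf)$. Since $\Q_p/\Z_p$ is injective, there is a trace $s'$ on $(\Gamma',M)$ with $s'\circ\Inf=s$.

(3) Set $\Gamma'=\Gamma\times\F_p$. Let $y\in H^1(\Gamma')$ be the second projection, and let $\tau$ be the generator $1$ of the second factor. The class $\xi=\partial_N(y)$ restricts to zero on $\Gamma$. By Lemma \ref{split}, it suffices to show that $\xi\neq0$.

If $\xi=0$, then $y$ lifts to a $1$-cocycle $c\colon\Gamma'\to N$. The element $u=c(\tau)$ maps to $1\in\F_p$. As $\tau$ acts trivially on $N$, we have $pu=c(\tau^p)=0$. For $g\in\Gamma$ we have
\[c(g)+gu=c(g\tau)=c(\tau g)=u+c(g),\]
so $u$ is $\Gamma$-invariant. Then $u$ splits the extension $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dualizing}]
A \emph{task} at a stage is a datum $(V,f)$, $\alpha$ or $N$ satisfying the hypothesis of (1), (2) or (3) of Lemma \ref{moves}. A refinement \emph{solves} the task if the corresponding conclusion holds.

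Up to isomorphism, there are only countably many tasks at a given stage $(\Gamma,s)$. This follows from the countability of $M$. For tasks of type (3), note that if $u\in N$ lifts $1\in\F_p$, then $N$ is determined by the finitely many elements $pu$ and $(g-1)u$ of $M$, where $g\in\Gamma$.

By inflation, a task at one stage gives a task at every refinement of that stage. For type (2) this holds because the traces are compatible. For type (3) it holds because $\Gamma'\to\Gamma$ is surjective. Moreover, a task which has been solved remains solved after further refinement.

We now use Lemma \ref{moves} and a diagonal enumeration to construct a sequence of refinements
\[(Q,t_0)=(\Gamma_0,s_0)\leftarrow(\Gamma_1,s_1)\leftarrow(\Gamma_2,s_2)\leftarrow\cdots\]
in which every task at every stage is eventually solved. By Lemma \ref{split}, we may also arrange that $\Gamma_{i+1}=\Gamma_i\times\F_p$ for infinitely many $i$. The group $G=\varprojlim\Gamma_i$ is a countably based pro-$p$ group which surjects onto $Q$. It is not finitely generated, because the dimensions of the $H^1(\Gamma_i)$ are unbounded. Since $H^2(G,M)=\varinjlim H^2(\Gamma_i,M)$, the $s_i$ define a trace $t$ on $(G,M)$ with $t\circ\Inf=t_0$.

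Every finite $G$-module and every class in $H^2(G)$ comes from some $\Gamma_i$. So does every extension $N$ of $\F_p$ by $M$, since $N=M+\Z u$ for an element $u$ with open stabilizer. A counterexample to (D1), (D2) or (D3) would therefore give a task at some stage which is never solved. Hence the three conditions hold, and $t$ is dualizing by Lemma \ref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{inflation}}\label{sec-inflation}

We apply Theorem \ref{dualizing} to a universal trace, which is given by dimension shifting.

\begin{lemma}\label{universal}
Let $Q$ be a finite $p$-group. There exist a cofinite $Q$-module $M$ and a trace $t_0$ on $(Q,M)$ with the following property. For every finite $Q$-module $V$, every $\lambda\in H^2(Q,V)^\vee$ is equal to $t_0\circ f_*$ for some $f\in\Hom_Q(V,M)$.
\end{lemma}

\begin{proof}
Set $\Lambda=\Z_p[Q]$, and let $P_\bullet\to\Z_p$ be a resolution by finitely generated free right $\Lambda$-modules. Let $P_i^*=\Hom_\Lambda(P_i,\Lambda)$, and set
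\[D_0=\Coker(P_1^*\to P_2^*).\]
For a finitely generated left $\Lambda$-module $D$ we have $P_i\otimes_\Lambda D=\Hom_\Lambda(P_i^*,D)$. This identifies the group of $2$-cycles of $P_\bullet\otimes_\Lambda D$ with $\Hom_\Lambda(D_0,D)$, naturally in $D$. Let $z_0\in H_2(Q,D_0)$ be the class of the identity of $D_0$. Then every element of $H_2(Q,D)$ has the form $g_*(z_0)$ with $g\in\Hom_\Lambda(D_0,D)$.

Pontryagin duality gives an isomorphism $H_2(Q,D)\simeq H^2(Q,D^\vee)^\vee$, natural in $D$. Let $M=D_0^\vee$, which is cofinite, and let $t_0$ correspond to $z_0$. Given $V$ and $\lambda$, view $\lambda$ as an element of $H_2(Q,V^\vee)$ and write $\lambda=g_*(z_0)$. Then $f=g^\vee\colon V\to M$ satisfies $\lambda=t_0\circ f_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inflation}]
Let $(M,t_0)$ be as in Lemma \ref{universal}, and let $(G,t)$ be given by Theorem \ref{dualizing}. The kernel of $G\to Q$ acts trivially on $M$. By Lemma \ref{open} and Proposition \ref{koszul}, we have $\cd G\leq2$, and all closed subgroups of $G$ have Koszul cohomology.

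Let $V$ be a finite $Q$-module, and let $\xi\in H^2(Q,V)$ be non-zero. Choose a functional which does not vanish on $\xi$, and write it as $t_0\circ f_*$. Then
\[t(f_*(\Inf\xi))=t_0(f_*(\xi))\neq0,\]
so $\Inf\xi\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We recall the definition of smoothness from \cite{DF1}. All actions in it are required to factor through finite quotients. Let $n,e\geq1$ be integers, and write $W_{e+1}$ for the Witt vectors of length $e+1$. A profinite group $G$ is \emph{$(n,e)$-smooth} if the following holds. Let $A$ be a perfect $\F_p$-algebra with an action of $G$, let $L$ be an invertible $A$-module with a semilinear action of $G$, and let $c\in H^n(G,L)$. Then $L$ lifts to an invertible $W_{e+1}(A)$-module $\widetilde L$ with a semilinear action of $G$, in such a way that $c$ lifts to $H^n(G,\widetilde L)$. By \cite[Theorem A]{DF1}, if $G$ belongs to an $(n,e)$-cyclotomic pair, then $G$ is $(n,e)$-smooth.

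Let $U_4$ be the group of upper unitriangular $4\times4$ matrices over $\F_p$, and let $\overline U_4$ be its quotient by its center. The three entries just above the diagonal define surjections from both groups to $\F_p^3$. By Dwyer's theorem \cite{Dwyer}, the Massey product $\langle\chi_1,\chi_2,\chi_3\rangle$ is defined if and only if $(\chi_1,\chi_2,\chi_3)\colon G\to\F_p^3$ lifts to $\overline U_4$. It contains $0$ if and only if this homomorphism lifts to $U_4$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\F_p^2$, and let $G$ be given by Theorem \ref{inflation} for $Q=E\times\overline U_4$. Then (1) holds. Both factors are retracts of $Q$, so the maps
\begin{equation}\label{injective}
H^2(E,V)\to H^2(G,V),\qquad H^2(\overline U_4,V)\to H^2(G,V)
\end{equation}
are injective for every finite module $V$ over $E$ and over $\overline U_4$, respectively. In particular $H^2(G)\neq0$, and so $\cd G=2$.

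\medskip

(2) Let $k=\F_{p^2}$, with trivial action of $G$, and choose $a\in k\smallsetminus\F_p$. Let $\eta_1,\eta_2$ be a basis of $H^1(E)$, and set
\[c=\eta_1+a\eta_2\in H^1(E,k).\]
We also write $c$ for its inflation to $G$. Let $\beta$ be the connecting map of the sequence of trivial modules $0\to k\xrightarrow{p}W_2(k)\to k\to0$. It is the $k$-linear extension of the usual Bockstein map, so $\beta c=\beta\eta_1+a\beta\eta_2$.

We claim that
\begin{equation}\label{notmultiple}
\beta c\notin c\cup H^1(E,k).
\end{equation}
If $p$ is odd, then $H^*(E,k)$ is the tensor product of the exterior algebra on $\eta_1,\eta_2$ and the polynomial algebra on $\beta\eta_1,\beta\eta_2$, and the claim is clear. If $p=2$, then $H^*(E,k)=k[\eta_1,\eta_2]$ and $\beta c=\eta_1^2+a\eta_2^2$. Modulo $c$ this is $(a^2+a)\eta_2^2$, which is non-zero because $a\notin\F_2$. This proves (\ref{notmultiple}).

Let $V=k\oplus k$, with $E$ acting by $g(x,y)=(x+c(g)y,y)$, and let $i\colon k\to V$ be the inclusion of the first summand. The connecting map of $0\to k\to V\to k\to0$ is the cup product with $c$. Thus, for $\Gamma=E$ and for $\Gamma=G$, we have
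\[\Ker\bigl(i_*\colon H^2(\Gamma,k)\to H^2(\Gamma,V)\bigr)=c\cup H^1(\Gamma,k).\]
By (\ref{notmultiple}), the class $i_*(\beta c)$ is non-zero in $H^2(E,V)$. By (\ref{injective}), it is non-zero in $H^2(G,V)$. Therefore
\begin{equation}\label{notmultipleG}
\beta c\notin c\cup H^1(G,k).
\end{equation}

Now take $A=L=k$ in the definition of $(1,1)$-smoothness. Any lift $\widetilde L$ of $L$ is a free $W_2(k)$-module of rank one. An element $g\in G$ acts on it as multiplication by $1+p\theta(g)$, for some $\theta\in H^1(G,k)$. The obstruction to lifting $c$ to $H^1(G,\widetilde L)$ is
\[\beta c+\theta\cup c=\beta c-c\cup\theta\in H^2(G,k).\]
By (\ref{notmultipleG}), this is non-zero for every $\theta$. Hence $G$ is not $(1,1)$-smooth.

\medskip

(3) Let $(\chi_1,\chi_2,\chi_3)$ be the composite $G\to\overline U_4\to\F_p^3$. The Massey product $\langle\chi_1,\chi_2,\chi_3\rangle$ is then defined. The kernel $V'$ of $U_4\to\F_p^3$ is abelian, and it is the Frattini subgroup of $U_4$. Consider the extension
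\begin{equation}\label{massey-ext}
1\to V'\to U_4\times_{\F_p^3}\overline U_4\to\overline U_4\to1.
\end{equation}
A splitting would give a homomorphism $\overline U_4\to U_4$ which is surjective modulo the Frattini subgroup, hence surjective. This is impossible, since $|\overline U_4|<|U_4|$. So the class of (\ref{massey-ext}) in $H^2(\overline U_4,V')$ is non-zero.

By (\ref{injective}), this class remains non-zero in $H^2(G,V')$. Thus $G\to\overline U_4$ does not lift to the middle term of (\ref{massey-ext}). Equivalently, $(\chi_1,\chi_2,\chi_3)$ does not lift to $U_4$, and the Massey product does not contain $0$.
\end{proof}

\begin{rmk}\label{virtual}
The failure of smoothness can be made to persist in all open subgroups. Let $G$ be as in Theorem \ref{main}, and let $G_m$ be the free pro-$p$ product of $m$ copies of $G$. Set $G_\infty=\varprojlim G_m$, where the transition maps kill the last factor. The class of Bloch--Kato pro-$p$ groups is closed under finite free products and under inverse limits with surjective transition maps \cite[\S5]{Q1}. So $G_\infty$ is a Bloch--Kato group.

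An open subgroup $U\subset G_\infty$ contains all but finitely many of the factors, and so it has $G$ as a retract. Smoothness passes to retracts: one pulls the data back along the retraction, lifts, and restricts. Hence $U$ is not $(1,1)$-smooth. For the same reason, $U$ has a defined triple Massey product which does not contain $0$.
\end{rmk}

\begin{rmk}
Over a field containing a primitive $p$-th root of unity, a Brauer class split by a cyclic extension of degree $p$ is a cup product with the character of that extension. For odd $p$, this also fails for the group $G$ constructed above. Indeed, $\beta\eta_1$ restricts to zero on $\Ker(\eta_1)$. The proof of (\ref{notmultipleG}), with $\F_p$ and $\eta_1$ in place of $k$ and $c$, shows that $\beta\eta_1\notin\eta_1\cup H^1(G)$.
\end{rmk}

\section{An example}\label{sec-example}

Let $G$ be given by Theorem \ref{dualizing} for $Q=1$ and $M=\F_p$. Then $H^2(G)$ has dimension one. By Lemma \ref{surjective} with $G_0=G$, the cup product on $H^1(G)$ is non-degenerate. Thus $G$ is a Demushkin group of countable rank with dualizing module $\F_p$. Such groups were first constructed by Labute \cite{L1}.

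\begin{prop}\label{example}
The group $G$ has the following properties.
\begin{enumerate}
\item It is $(n,e)$-smooth for all integers $n,e\geq1$.
\item No open subgroup of $G$ belongs to a $(1,1)$-cyclotomic pair.
\end{enumerate}
\end{prop}

\begin{lemma}\label{approx}
Every continuous homomorphism from $G$ to a finite group factors through an infinite, finitely generated Demushkin quotient of $G$.
\end{lemma}

\begin{proof}
Write $G$ as the quotient of a free pro-$p$ group $F$ by a single relation lying in the Frattini subgroup. Here $F$ has a basis $x_1,x_2,\dots$ converging to $1$. Let $\chi_1,\chi_2,\dots$ be the dual basis of $H^1(F)=H^1(G)$. The given homomorphism kills $x_i$ for all $i>m$, for some $m\geq2$.

The characters $\chi_1,\dots,\chi_m$ lie in a finite-dimensional subspace $W\subset H^1(G)$ on which the cup product is non-degenerate. To see this, let $W_0$ be a finite-dimensional subspace whose radical contains some $w\neq0$. Choose $y\in H^1(G)$ with $w\cup y\neq0$. Pairing with $w$ shows that the radical of $W_0+\F_py$ lies in $W_0$. Hence it lies in the radical of $W_0$, and it does not contain $w$. We reach $W$ after finitely many such steps.

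The space $W$ lies in the span of $\chi_1,\dots,\chi_{m'}$ for some $m'$. Replace $x_{m+1},\dots,x_{m'}$ by a suitable basis of the free factor which they generate. We may then assume that $W$ is spanned by $\chi_1,\dots,\chi_d$, where $d\geq m$. The given homomorphism still kills $x_i$ for all $i>m$. It therefore factors through the quotient $\Pi$ of $G$ by the closed normal subgroup generated by the $x_i$ with $i>d$.

The group $\Pi$ is defined by one relation, and $H^1(\Pi)=W$. Its cup product is non-degenerate, since this holds after inflation to $G$. So $\Pi$ is a Demushkin group. It is infinite because $d\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
(1) Let $\Pi$ be an infinite, finitely generated Demushkin group. It has a $1$-cyclotomic character $\theta$; see \cite[Theorem 4]{L2} and \cite[Corollary 5.7]{QW}. The pair $(\Pi,\Z/p^{e+1}(\theta))$ is thus $(1,e)$-cyclotomic. It is also $(n,e)$-cyclotomic for $n\geq2$, because $\cd\Pi=2$. By \cite[Theorem A]{DF1}, $\Pi$ is $(n,e)$-smooth for all $n$ and $e$.

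Let $(A,L,c)$ be as in the definition of $(n,e)$-smoothness for $G$. These data are inflated from a finite quotient of $G$. By Lemma \ref{approx}, they are inflated from a quotient $\Pi$ as above. We lift $L$ and $c$ over $\Pi$, and we inflate the lifts to $G$.

(2) Let $U\subset G$ be open, and let $T$ be a $U$-module which is free of rank one over $\Z/p^2$. Then $pT\simeq\F_p$, and the restriction map $\Hom_U(T,\F_p)\to\Hom_U(pT,\F_p)$ is zero. By Lemma \ref{open}(2), the group $H^2(U,pT)$ is non-zero, while the map $H^2(U,pT)\to H^2(U,T)$ is zero. The connecting map $H^1(U,T/p)\to H^2(U,pT)$ is therefore non-zero. So $H^1(U,T)\to H^1(U,T/p)$ is not surjective.
\end{proof}

\end{document}
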